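# Smooth duality and admissibility over noetherian coefficient rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a $p$-adic Lie group. Over a field of characteristic $p$, results of Schneider–Sorensen and Bhatia show that a complex of smooth representations is reflexive if and only if it is globally admissible, and if and only if its cohomology is admissible. We extend this theorem to coefficient rings of arbitrary Krull dimension, including all finitely generated algebras over $\mathbb Z/p^m$ or $\overline{\mathbb F}_p$. Cohomology must then be taken for the Cohen–Macaulay t-structure. For compact $G$ we determine exactly which implications survive for ordinary cohomology. One ingredient is a converse to Grothendieck biduality over countable noetherian rings.

## 1. Introduction

Let $G$ be a $p$-adic Lie group of dimension $d$, and let $U$ be a torsion-free open pro-$p$ subgroup. For a commutative noetherian ring $A$, let $D(G,A)$ be the unbounded derived category of smooth $A[G]$-modules.

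A representation $X$ is *admissible* if $X^K$ is finitely generated over $A$ for every compact open subgroup $K$. A complex $V$ is *globally admissible* if every $H^i(U,V)$ is finitely generated over $A$. We write $D^a(G,A)$ for the globally admissible complexes, and $D_{adm}(G,A)$ for the complexes all of whose cohomology representations $h^i(V)$ are admissible.

### Previous results

Let $A=k$ be a field of characteristic $p$. Call $V$ reflexive if its biduality morphism for $R\underline{\mathrm{Hom}}(-,k)$ is an isomorphism. The best known result is

$$V\text{ is reflexive}\iff V\in D^a(G,k)\iff V\in D_{adm}(G,k).\tag{1.1}$$

Schneider and Sorensen [SS], building on Kohlhaase [Ko], proved the first equivalence and the inclusion $D_{adm}\subseteq D^a$. They proved the reverse inclusion for complexes bounded on one side. Bhatia [Bh] recently proved it for all complexes, in a degreewise form.

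For general coefficient rings, Heyer and Mann [HM] obtain biduality for complexes whose derived invariants are perfect over $A$. This condition is sufficient for reflexivity but not necessary.

### New results

Except in Theorem C, §2 and Remark 3.4, we assume that **$p^mA=0$ for some $m\geq1$**. We always assume that $A$ has a dualizing complex $\omega$, which we take to be a minimal complex of injectives:

$$\omega^j=\bigoplus_{\delta(\mathfrak p)=j}E(A/\mathfrak p),\qquad 0\le j\le e .$$

The function $\delta$ increases strictly along strict inclusions of primes. We shift $\omega$ on each connected component so that $e$ is as small as possible. Then $e\ge\dim A$. Equality holds if $A$ is local, or finitely generated over an artinian ring, or of dimension at most $1$.

Put $\mathbb DV=R\underline{\mathrm{Hom}}(V,\omega)$, and call $V$ *reflexive* if $\eta_V:V\to\mathbb D\mathbb DV$ is an isomorphism. One implication below uses the following hypothesis.

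> **(H)** $A$ is $\mathfrak a$-adically complete for some ideal $\mathfrak a$, possibly zero, such that $A/\mathfrak a$ is countable or artinian.

Fields, artinian rings and complete local rings satisfy (H) and have dualizing complexes. So do finitely generated algebras over $\mathbb Z/p^m$ or $\overline{\mathbb F}_p$, together with their localizations and adic completions.

Take $U$ small in the sense of §3. Let $\Lambda=A[[U]]$, with augmentation ideal $I$. For a right $\Lambda$-module $N$, define its continuous dual

$$S(N)=\varinjlim_r \mathrm{Hom}_A(N/NI^r,\omega),$$

and let $RS$ be the derived functor. Write ${}^ch^i$ for cohomology with respect to the Cohen–Macaulay t-structure on $D(G,A)$, constructed in §4. For artinian $A$ this is the standard t-structure.

**Theorem A.** *For $V\in D(G,A)$, consider the following conditions.*

1. *$V$ is reflexive.*
2. *$V$ is globally admissible.*
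3. *$V|_U\cong RS(M)$ for a complex $M$ of $\Lambda$-modules with every $H^i(M)$ finitely generated.*
4. *For every $i$, ${}^ch^i(V)|_U\cong S(N_i)$ for a finitely generated $\Lambda$-module $N_i$.*

*Then (2)⇔(3)⇔(4)⇒(1), and $\mathbb D$ is an involution of $D^a(G,A)$. If $A$ satisfies (H), all four conditions are equivalent.*

Over a field, the representations $S(N)$ with $N$ finitely generated are exactly the admissible ones. So Theorem A contains (1.1).

The next theorem concerns ordinary cohomology. Put $n=\min(d,e)$. Then $n$ is $0$, $1$ or at least $2$ exactly when $\min(\dim G,\dim A)$ is.

**Theorem B.**

- **(a)** *If $H^j(U,h^i(V))$ is finitely generated for all $i$ and all $j\le n$, then $V$ is globally admissible, hence reflexive.*
- **(b)** *If $n\le1$ and $V$ is globally admissible, then every $h^i(V)$ is globally admissible.*
- **(c)** *Let $G$ be compact, or let $G=\mathrm{GL}_N(F)$ with $N\ge2$ and $F/\mathbb Q_p$ finite. If $n\ge1$, some admissible representation is not globally admissible. If $n\ge2$, some globally admissible two-term complex has non-admissible cohomology.*

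For the groups in (c), the comparison is therefore complete:

| $\min(\dim G,\dim A)$ | Relation |
|---|---|
| $0$ | $D^a=D_{adm}$ |
| $1$ | $D^a\subsetneq D_{adm}$ |
| $\ge2$ | neither contains the other |

For example, over $\overline{\mathbb F}_p[t]$ and for any $G$, an unbounded complex is reflexive exactly when $H^0(U,-)$ and $H^1(U,-)$ of each cohomology representation are finitely generated.

The implication (1)⇒(2) already has content for the trivial group. For $M\in D(A)$ put $M^*=\mathrm{Hom}_A^\bullet(M,\omega)$. Call $M$ *coherent* if every $H^i(M)$ is finitely generated.

**Theorem C.** *Let $A$ be a noetherian ring with a dualizing complex, satisfying (H). An unbounded complex $M$ is coherent if and only if $\eta_M:M\to M^{**}$ is an isomorphism.*

The "only if" direction is Grothendieck's, and the converse is easy for complete local rings. I have not found the converse for countable rings in the literature. Hypothesis (H) cannot simply be dropped (Remark 2.1). I do not know whether the converse holds for all finitely generated algebras over uncountable fields.

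**Related ideas.** For $G=\mathbb Z_p^d$, smooth representations are the $I$-power torsion modules over a commutative power series ring, and global admissibility is Hartshorne's cofiniteness. In that commutative setting, (2)⇔(3) has prototypes in [Ha2, PSY], and Theorem B has prototypes in [Ha2, Me, DFT, YS]. Our second counterexample is a noncommutative version of the one in [Ha2]. The t-structure is an equivariant version of one studied in [Ka, AJS]. Proposition 3.3 follows the strategy of [SS].

## 2. A converse to Grothendieck biduality

We use the following facts from [Ha1, Ch. V].

- The functor $(-)^*$ preserves coherence, and coherent complexes are reflexive.
- For a quotient $A'$ of $A$, the complex $\mathrm{Hom}_A(A',\omega)$ is dualizing. It gives the same duality on complexes of $A'$-modules.

Reflexive complexes form a triangulated subcategory. It is stable under $(-)^*$, since $(\eta_M)^*\eta_{M^*}=\mathrm{id}$. We write $X[x]$ for the kernel of $x$ on a module $X$, and similarly for ideals.

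*Proof of Theorem C.* Let $M$ be reflexive and put $N=M^*$. Hypothesis (H) passes to quotients. By noetherian induction we may assume the theorem for all proper quotients of $A$.

**Step 1: reductions.** Let $x\in A$ be non-nilpotent, and choose $s$ with $A[x^s]=A[x^{s+1}]$. The map

$$[A\xrightarrow{x}A]\longrightarrow[A/x^s\xrightarrow{x}A/x^{s+1}]$$

is a quasi-isomorphism. Tensor it with a K-flat resolution of $M$. This shows that the cone of $x$ on $M$ is isomorphic to a complex over the proper quotient $A/x^{s+1}$. The cone is reflexive, hence coherent. Thus

$$H^i(M)/xH^i(M)\ \text{ and }\ H^i(M)[x]\ \text{ are finitely generated.}\tag{2.1}$$

The same holds for $N$.

If $xy=0$ with $x,y$ non-nilpotent, then $yH^i(M)\subseteq H^i(M)[x]$, and (2.1) finishes the proof. So we may assume that the nilradical $\mathfrak p$ is prime.

Suppose that $\mathfrak a$ contains a non-nilpotent element $x$. Then $\omega$ is derived $x$-complete. Hence so are $M\cong R\mathrm{Hom}(N,\omega)$ and its cohomology modules. By (2.1), some map $A^r\to H^i(M)$ has a cokernel $Y$ with $Y=xY$. This cokernel is derived complete, so it vanishes by derived Nakayama [St, More on Algebra, "Derived completion"].

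We may therefore assume that $\mathfrak a$ is nilpotent. Then $A$ is artinian local or countable.

If $A$ is artinian local, $(-)^*$ is Matlis duality up to shift. So $H^i(M)$ is Matlis reflexive, and so is its quotient $H^i(M)/\mathfrak pH^i(M)$. A reflexive vector space is finite dimensional. Since $\mathfrak p$ is nilpotent, $H^i(M)$ is finitely generated.

It remains to treat the case where $A$ is countable and $\mathfrak p$ is not maximal.

**Step 2: duality at the generic point.** Put $\Sigma=A\setminus\mathfrak p$ and fix a non-unit $f\in\Sigma$. Shift $\omega$ so that $\delta(\mathfrak p)=0$. Then $W=H^0(\omega)$ is nonzero, finitely generated and $\Sigma$-torsion-free. Every other $H^j(\omega)$ is killed by an element of $\Sigma$.

Choose a sequence $(\sigma_r)$ containing each element of $\Sigma$ infinitely often. Put $t_r=f^r\sigma_1\cdots\sigma_r$ and

$$\widetilde W=\varprojlim W/t_rW,\qquad \widehat W=\varprojlim W/f^rW .$$

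There is a natural map $\widetilde W\to\widehat W$. Since $1+fA\subseteq\Sigma$, Krull's intersection theorem shows that $W$ embeds in both modules. Put $\mathcal E=\widetilde W/W$, and let

$$\pi:\mathcal E\to(\widehat W/W)_{\mathfrak p}$$

be the induced map. We claim that

$$\pi(\mathcal E[\mathfrak p])\ \text{ is uncountable.}\tag{2.2}$$

Choose $0\ne w\in W[\mathfrak p]$. The sums $\sum\epsilon_rt_rw$, with $\epsilon_r\in\{0,1\}$, lie in $\widetilde W[\mathfrak p]$. Their images in $\widehat W$ are distinct: the difference of two of them is some $t_rw\neq0$ times a unit of the $f$-adic completion of $A$. By flatness of completion, $\widehat W$ is $\Sigma$-torsion-free. So the kernel of $\widehat W\to(\widehat W/W)_{\mathfrak p}$ embeds in the countable module $W_{\mathfrak p}$. This proves (2.2).

The inclusion $D(A_{\mathfrak p})\subseteq D(A)$ has left adjoint $(-)_{\mathfrak p}$ and right adjoint $L=R\mathrm{Hom}_A(A_{\mathfrak p},-)$. Write $A_{\mathfrak p}$ as the colimit of copies of $A$ along the maps $f\sigma_r$. This gives

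$$L\omega=LW=R\varprojlim t_rW=\mathcal E[-1].$$

The counit $LW\to W$ is the connecting map of $0\to W\to\widetilde W\to\mathcal E\to0$.

For $Y\in D(A_{\mathfrak p})$ we have $Y^*=R\mathrm{Hom}_{A_{\mathfrak p}}(Y,\mathcal E)[-1]$. Hence $\mathcal E$ has finite injective dimension over the artinian local ring $A_{\mathfrak p}$. It is therefore injective over $A_{\mathfrak p}$, and also over $A$. Consequently

$$H^{1-i}(Y^*)=\mathrm{Hom}(H^i(Y),\mathcal E)\qquad(Y\in D(A_{\mathfrak p})).\tag{2.3}$$

**Step 3: the composite $\alpha_M:LM\to M\to M_{\mathfrak p}$ is zero on cohomology, and so is $\alpha_N$.** Let $Y$ be the image of $H^i(\alpha_M)$, and let $Y'$ be the image of $H^{1-i}(\alpha_N)$.

The dual of $\alpha_M$ is a composite $(M_{\mathfrak p})^*\to N\to(LM)^*$ whose two ends lie in $D(A_{\mathfrak p})$. By the two adjunctions, it factors through $\alpha_N$. So (2.3) shows that $\mathrm{Hom}(Y,\mathcal E)$ is a subquotient of $Y'$. Since $M\cong N^*$, also $\mathrm{Hom}(Y',\mathcal E)$ is a subquotient of $Y$.

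Now let $Z$ be any nonzero $A_{\mathfrak p}$-module, and put $\lambda=\dim Z/\mathfrak pZ\ge1$. By (2.2),

$$|Z|\le\max(\lambda,\aleph_0)<|\mathcal E[\mathfrak p]|^{\lambda}\le|\mathrm{Hom}(Z,\mathcal E)| .$$

If $Y$ or $Y'$ were nonzero, we would get both $|Y|<|Y'|$ and $|Y'|<|Y|$. So $Y=Y'=0$.

**Step 4: $M$ and $N$ have countable cohomology.** Put $X=H^i(M)$. We first show that for every $\varphi:X\to\mathcal E$, some multiple $s\varphi$ with $s\in\Sigma$ lifts to $\widetilde W$.

As $\mathcal E$ is injective, $\varphi$ comes from a morphism $\varphi':M[i]\to\mathcal E$. This is an element of $H^{1-i}(LN)$, because $LN=R\mathrm{Hom}(M,L\omega)$. By Step 3, some $s\in\Sigma$ kills its image in $H^{1-i}(N)$. That image is the composite $M[i]\to\mathcal E\to\omega[1]$.

Thus $s\varphi'$ lifts to the cone of $L\omega\to\omega$. Comparing with the cone of $LW\to W$ shows that this cone has $H^0$ equal to $\widetilde W$. Taking $H^0$ gives the required lift $\psi:X\to\widetilde W$.

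By (2.1), choose a finitely generated submodule $X_0\subseteq X$ with $X=X_0+fX$. Suppose that $\varphi(X_0)=0$. Then $\psi(X_0)\subseteq W$. Since $X=X_0+f^rX$ for all $r$, the composite $X\to\widetilde W\to\widehat W$ is determined by $\psi|_{X_0}$. Hence $\pi\varphi$ is determined by the pair

$$(s,\psi|_{X_0})\in\Sigma\times\mathrm{Hom}(X_0,W).$$

So only countably many maps $\pi\varphi$ arise from maps $\varphi$ killing $X_0$.

Suppose that $(X/X_0)_{\mathfrak p}\neq0$. Then there is a map $X/X_0\to\kappa(\mathfrak p)$ sending some $x\in X$ to $1$. Thus $\varphi(x)$ can be any element of $\mathcal E[\mathfrak p]$, which contradicts (2.2).

So $X_{\mathfrak p}=(X_0)_{\mathfrak p}$ is countable. The kernel $\bigcup_r X[t_r]$ of $X\to X_{\mathfrak p}$ is countable by (2.1). Hence $X$ is countable. The same argument applies to $N$.

**Step 5: conclusion.** By Step 4, $M$ has a semi-free resolution with countably many generators. Write it as an increasing union of finitely generated semi-free subcomplexes $P_r$. There are Milnor sequences

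$$0\to{\varprojlim}^1H^{j-1}(P_r^*)\to H^j(N)\to\varprojlim H^j(P_r^*)\to0 .$$

The modules $H^j(P_r^*)$ are finitely generated, and all terms of these sequences are countable.

A tower $(G_r)$ of countable abelian groups with countable $\varprojlim^1$ is Mittag-Leffler. This is Gray's argument [Gr]: if the images $G_r'\subseteq G_s$ do not stabilize, then $\varprojlim^1G_r$ surjects onto the uncountable group $\mathrm{coker}(G_s\to\varprojlim_r G_s/G'_r)$.

So the $\varprojlim^1$ terms vanish, and $H^j(N)$ is the limit of the surjective tower of stable images. Since this limit is countable, the transition maps are eventually bijective. Therefore $H^j(N)$ embeds in some $H^j(P_r^*)$. Thus $N$ is coherent, and so is $M\cong N^*$. ∎

**Remark 2.1.** Nagata [Na, Appendix, (E3.3)] constructs a discrete valuation ring $A$ of characteristic $2$ whose fraction field $F$ satisfies $[\widehat F:F]=2$. Taking $\omega\simeq A$, we get $F^*=(\widehat F/F)[-1]\cong F[-1]$. The map $\eta_F:F\to F^{**}\cong F$ is nonzero, because its dual is split surjective. So $F$ is reflexive but not finitely generated.

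## 3. Reflexivity and global admissibility

Write $\Gamma_U=R\Gamma(U,-)$. By Lazard and Serre [La, Se], $U$ is a Poincaré group of dimension $d$. Hence $\Gamma_U$ has amplitude $[0,d]$ and commutes with direct sums and localization. It can be computed on any complex of acyclic representations.

**Lemma 3.1.** *Let $K\subseteq U$ be open, $V\in D(U,A)$ and $r\in\mathbb Z$.*

1. *If $H^j(U,V)$ is finitely generated (respectively zero) for all $j\le r$, then so is $H^j(K,V)$ for all $j\le r$.*
2. *If $\Gamma_KV$ is coherent, then so is $\Gamma_UV$.*
3. *If $\Gamma_UV=0$, then $V=0$.*

*Proof.* For $M\in D(A)$ put $M'=M\otimes^L_{\mathbb Z}\mathbb F_p[-1]$. There are exact sequences

$$0\to H^{j-1}(M)/p\to H^j(M')\to H^j(M)[p]\to0 .$$

As $p$ is nilpotent, $M$ has finitely generated (or zero) cohomology in degrees $\le r$ if and only if $M'$ does.

Consider the triangulated functor $\Phi(Y)=\Gamma_U(V\otimes^L_{\mathbb Z}Y)[-1]$ on $D(U,\mathbb F_p)$. It sends $\mathbb F_p$ to $(\Gamma_UV)'$. By Shapiro's lemma it sends $\mathbb F_p[U/K]$ to $(\Gamma_KV)'$. Since $\mathbb F_p[U/K]$ is an iterated extension of copies of $\mathbb F_p$, (1) follows. Then (3) follows from $h^j(V)=\varinjlim_KH^j(K,V)$.

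For (2), we may assume by (1) that $K$ is normal. Take an exact sequence

$$0\to Y\to F_d\to\dots\to F_0\to\mathbb F_p\to0$$

with each $F_j$ finite free over $\mathbb F_p[U/K]$. Its class in $H^{d+1}(U,Y)$ is zero. So $\mathbb F_p$ is a direct summand of $F_\bullet$ in $D(U,\mathbb F_p)$. Now apply $\Phi$. ∎

Thus global admissibility is independent of $U$. Also, a representation $X$ is admissible as soon as $X^U$ is finitely generated.

Call $U$ *small* if it is uniform and $[U,U]\subseteq U^{p^{m+1}}$. If $U_0$ is a uniform open subgroup, then $U_0^{p^{m+1}}$ is small [DDMS, Chs. 3–4]. **From now on $U$ is small**, and $\Gamma=\Gamma_U$.

Let $g_1,\dots,g_d$ be minimal topological generators of $U$, and put $b_i=g_i-1$. The ordered product map $\mathbb Z_p^d\to U$ is a homeomorphism. Hence every element of $\Lambda=\varprojlim A[U/K]$ has a unique expansion $\sum_\alpha a_\alpha b^\alpha$, where $a_\alpha\in A$ and $b^\alpha=b_1^{\alpha_1}\cdots b_d^{\alpha_d}$.

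**Lemma 3.2.** *The ideal $I^r$ consists of the series supported in $|\alpha|\ge r$. The ring $\Lambda$ is $I$-adically complete, and $\mathrm{gr}_I\Lambda=A[X_1,\dots,X_d]$.*

*Proof.* Group the monomials by their first $r$ letters. This shows that every such series lies in $I^r$, and that $I=\sum b_i\Lambda$.

For $u\in U$ we have $u^{p^{m+1}}-1\in I^3$, by the binomial theorem. Every element of $U^{p^{m+1}}$ is such a power, so $b_ib_j-b_jb_i\in I^3$. Hence $I^r/I^{r+1}$ is spanned by the $b^\alpha$ with $|\alpha|=r$.

The image of $I$ in each $A[U/K]$ is nilpotent. Successive approximation therefore writes every element of $I^r$ as a series supported in $|\alpha|\ge r$. Uniqueness of expansions gives the remaining assertions. ∎

We use the standard consequences of completeness with a noetherian graded ring [LvO, Chs. I–II]. The ring $\Lambda$ is noetherian, and its finitely generated modules are $I$-adically complete and satisfy the Artin–Rees lemma. The Koszul resolution lifts to a filtered free resolution $P_\bullet\to A$ of left modules. Here $P_j$ has rank $\binom dj$, and the differentials have entries in $I$.

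Apply the last statement over $\mathbb Z/p^m$. It shows that $H^j(U,A)=H^j(U,\mathbb Z/p^m)\otimes A$ is free of rank $\binom dj$. Fix a generator of $H^d(U,\mathbb Z/p^m)$. The cup products

$$H^j(U,A)\times H^{d-j}(U,A)\to A\tag{3.1}$$

are perfect. Indeed they are perfect over $\mathbb F_p$, hence over $\mathbb Z/p^m$, hence over $A$.

The category $D(G,A)$ is closed symmetric monoidal, being the derived category of $A$-modules on the topos of smooth $G$-sets [St, Cohomology on Sites]. Restriction to $U$ detects isomorphisms and commutes with the derived tensor product and internal Hom.

**Proposition 3.3.** *There is a natural isomorphism $\Gamma\mathbb DV\cong(\Gamma V)^*[-d]$. Moreover, $V$ is reflexive if and only if $\Gamma V$ is reflexive.*

*Proof.* We may assume $G=U$. The functor $\Gamma$ is right adjoint to inflation, so it is lax symmetric monoidal. For $M\in D(A)$, the map $\Gamma A\otimes^LM\to\Gamma M$ is an isomorphism, because both sides commute with sums and agree for $M=A$. So $\Gamma A\to A[-d]$ gives a trace

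$$\mathrm{tr}:\Gamma\omega\to\omega[-d].$$

Put $M^\dagger=R\mathrm{Hom}_A(M,\omega[-d])$. Evaluation and the trace give a pairing

$$\Gamma\mathbb DV\otimes^L\Gamma V\to\omega[-d],\tag{3.2}$$

with adjoint $\theta_V:\Gamma\mathbb DV\to(\Gamma V)^\dagger$. On cohomology, $\theta_V$ sends $\varphi:V\to\omega[i]$ to $\mathrm{tr}\circ\Gamma\varphi$.

The objects $V$ for which $\theta_V$ is invertible form a triangulated subcategory closed under sums. It contains $A$ by (3.1). By Lemma 3.1(3), and because $\Gamma$ commutes with sums, $A$ is a compact generator. So $\theta_V$ is always invertible.

Computing the other adjoint of (3.2) in two ways gives

$$\theta_{\mathbb DV}\circ\Gamma(\eta_V)=(\theta_V)^\dagger\circ\eta^\dagger_{\Gamma V},$$

where $\eta^\dagger$ is biduality for $\omega[-d]$. So $\Gamma(\eta_V)$ is invertible exactly when $\Gamma V$ is reflexive. Finally, $\Gamma$ detects isomorphisms by Lemma 3.1(3). ∎

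Proposition 3.3 shows that $\mathbb D$ preserves $D^a(G,A)$, and it proves (2)⇒(1) in Theorem A. Together with Theorem C, it proves (1)⇒(2) under (H).

**Remark 3.4.** Let $G$ be any profinite group of finite cohomological dimension over $A$, and suppose that $A$ satisfies (H), with no condition on $p$. By Brown representability, $\Gamma_G$ has a right adjoint $\Gamma^!$. Put $\Omega=\Gamma^!\omega$.

For $K$ open, $\Gamma_K=\Gamma_G\circ\mathrm{ind}_K^G$ has right adjoint $\mathrm{res}\circ\Gamma^!$. The counit $\Gamma_K\Omega\to\omega$ is a trace for which $\theta$ is invertible by adjunction. The functors $\Gamma_K$ jointly detect isomorphisms. So the same proof shows that $V$ is reflexive with respect to $\Omega$ if and only if $H^i(K,V)$ is finitely generated for all $i$ and all open $K$.

## 4. Iwasawa modules and the Cohen–Macaulay t-structure

Smooth $A[U]$-modules are the left $\Lambda$-modules in which each element is killed by a power of $I$. For an $A$-module $N$, put

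$$C(N)=C^\infty(U,N)=\varinjlim\mathrm{Hom}_A(\Lambda/I^r,N),\qquad N[[U]]=\varprojlim N\otimes_A\Lambda/I^r .$$

The representation $C(N)$ is acyclic. We have $C(N)^U=N$ and $\mathrm{Hom}_U(X,C(N))=\mathrm{Hom}_A(X,N)$. The right module $N[[U]]$ is $I$-adically complete, with associated graded module $N\otimes_AA[X_1,\dots,X_d]$.

Every injective representation $X$ is isomorphic to $C(X^U)$. Indeed, $X^U$ is an injective $A$-module, so there is an $A$-linear retraction $X\to X^U$. The resulting map $X\to C(X^U)$ is bijective on invariants. Since nonzero representations have nonzero invariants, the map is injective. It therefore splits, and its complement vanishes for the same reason.

Let $D(\Lambda)$ be the derived category of right modules, and let $D_{fg}(\Lambda)$ consist of the complexes with every cohomology module finitely generated. Put

$$TV=\mathrm{Hom}^\bullet_A(V,\omega)\in D(\Lambda).$$

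The complex $RS(M)$ is obtained by applying $S$ to a semi-free resolution of $M$.

**Lemma 4.1.** *The functor $RS$ has finite amplitude, and $\Gamma RS(M)=(M\otimes^L_\Lambda A)^*$. If every term of $M$ is finitely generated or of the form $N[[U]]$, then $RS(M)=S(M)$.*

*Proof.* For an injective $A$-module $E$, put $S_E(M)=\varinjlim\mathrm{Hom}_A(M/MI^r,E)$. Its derived functors are

$$R^jS_E(M)=\varinjlim_r\mathrm{Hom}_A\big(\mathrm{Tor}_j^\Lambda(M,\Lambda/I^r),E\big).$$

They vanish for $j>d$, since $\Lambda/I^r$ is an iterated extension of copies of $A$.

For $j>0$ they vanish on finitely generated modules, because Artin–Rees makes $S_E$ exact on these modules. They also vanish on $N[[U]]$. Indeed, $N[[U]]\otimes_\Lambda P_\bullet$ is a complete filtered complex whose associated graded complex is the Koszul complex of $N[X_1,\dots,X_d]$. Therefore

$$\mathrm{Tor}_j^\Lambda(N[[U]],A)=0\qquad(j>0).\tag{4.1}$$

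A functor of finite cohomological dimension can be derived using unbounded complexes of acyclic objects [Ha1, I.5.3]. As $\omega$ is bounded, the first and last assertions follow.

For semi-free $M$, the terms of $S(M)$ have the form $C(N)$, and $S(M)^U=(M/MI)^*$. This gives the formula. ∎

The next lemma is a form of Nakayama's lemma that needs no boundedness.

**Lemma 4.2.** *Let $M$ be a complex of right $\Lambda$-modules of the form $N[[U]]$. If $H^i(M/MI)$ is finitely generated over $A$, then $H^i(M)$ is finitely generated over $\Lambda$.*

*Proof.* The natural map $(M/MI)\otimes_A\mathrm{gr}\,\Lambda\to\mathrm{gr}\,M$ is an isomorphism of complexes. So $H^i(\mathrm{gr}\,M)$ is a noetherian $\mathrm{gr}\,\Lambda$-module.

The classes of the cocycles in $M^iI^r$, for $r\ge0$, form a graded submodule of it. Choose finitely many cocycles $z_j\in M^iI^{r_j}$ whose classes generate this submodule.

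Given a cocycle $z\in M^iI^r$, we can then find $\lambda_j\in I^{\max(r-r_j,0)}$ and $y\in M^{i-1}I^r$ such that

$$z-\sum_j z_j\lambda_j-\partial y\in M^iI^{r+1}.$$

This difference is again a cocycle. Iterate, and sum the corrections using completeness. It follows that the $z_j$ generate $H^i(M)$. ∎

**Proposition 4.3.** *Let $V\in D(U,A)$.*

1. *We have $TV\otimes^L_\Lambda A=(\Gamma V)^*$. If $H^i((\Gamma V)^*)$ is finitely generated over $A$, then $H^i(TV)$ is finitely generated over $\Lambda$.*
2. *The functor $\Gamma$ sends the evaluation map $V\to RS(TV)$ to $\eta_{\Gamma V}$.*
3. *The functors $T$ and $RS$ are inverse anti-equivalences between $D^a(U,A)$ and $D_{fg}(\Lambda)$.*

*Proof.* Represent $V$ by a K-injective complex $J$ with injective terms. We have

$$\mathrm{Hom}_A(C(N),E)=\mathrm{Hom}_A(N,E)[[U]].$$

So the terms of $TJ$ have the form $N[[U]]$, and $TJ/(TJ)I=(J^U)^*$. Now (1) follows from (4.1) and Lemma 4.2.

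By Lemma 4.1, $RS(TV)=S(TJ)$. This is a complex of modules $C(N)$. On invariants, the evaluation map $J\to S(TJ)$ is $J^U\to(J^U)^{**}$. This proves (2).

By (1), $T$ maps $D^a(U,A)$ to $D_{fg}(\Lambda)$. If $M\in D_{fg}(\Lambda)$, then $M\otimes^L_\Lambda A$ is coherent, because $\Lambda$ is noetherian and $A$ has finite Tor-dimension. So $RS(M)$ is globally admissible by Lemma 4.1.

For globally admissible $V$, the map $V\to RS(TV)$ is invertible by (2) and Lemma 3.1(3).

By the way-out lemma [Ha1, I.7.1], it suffices to check that $M\to T\,RS(M)$ is invertible for $M=\Lambda$. This map is $A[[U]]\to\mathrm{Hom}^\bullet_A(\omega,\omega)[[U]]$. It is a product of copies of the quasi-isomorphism $A\to\mathrm{Hom}_A^\bullet(\omega,\omega)$. ∎

This proves (2)⇔(3) in Theorem A. Since $RS$ has finite amplitude, for $M\in D_{fg}(\Lambda)$ there is also a convergent spectral sequence

$$E_2^{a,-b}=h^aS(H^bM)\Longrightarrow h^{a-b}RS(M),\qquad 0\le a\le e.\tag{4.2}$$

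### The t-structure

Put $Z_j=\{\mathfrak p:\delta(\mathfrak p)\ge j\}$. Let $t_jX$ be the largest $A$-submodule of $X$ supported in $Z_j$.

Injective smooth $G$-representations restrict to modules $C(E)$ with $E$ injective, so they are injective over $A$. Also, $t_j$ has finite cohomological dimension on $A$-modules. Hence the derived functor $Rt_j$ on $D(G,A)$ is ordinary local cohomology on underlying complexes. Define

$${}^cD^{\le0}=\{V:\operatorname{Supp}h^j(V)\subseteq Z_j\text{ for all }j\},\qquad {}^cD^{\ge0}=\{V:Rt_jV\in D^{\ge j}\text{ for all }j\}.$$

Then ${}^cD^{\le0}\subseteq D^{\le e}$ and ${}^cD^{\ge0}\subseteq D^{\ge0}$. Both conditions depend only on the underlying complex of $A$-modules.

**Lemma 4.4.** *These subcategories form a t-structure on $D(G,A)$. For $G=U$, the functor $RS$ maps $D^{\le0}_{fg}(\Lambda)$ into ${}^cD^{\ge0}$, and $D^{\ge0}_{fg}(\Lambda)$ into ${}^cD^{\le0}$.*

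*Proof.* The shift conditions are clear.

An object of ${}^cD^{\le0}$ is an iterated extension of an object of $D^{\le0}$ and objects $X[-j]$, where $1\le j\le e$ and $X$ is supported in $Z_j$. Let $V'\in{}^cD^{\ge1}\subseteq D^{\ge1}$. Using a K-injective representative of $V'$, we see that any morphism $X[-j]\to V'$ factors through $Rt_jV'\in D^{>j}$. It is therefore zero. This proves orthogonality.

To truncate $V$, start with $V_0=\tau^{>0}V$. Suppose inductively that $Rt_iV_{j-1}\in D^{>i}$ for all $i\le j-1$. Then $Rt_jV_{j-1}=Rt_jRt_{j-1}V_{j-1}$ lies in $D^{\ge j}$. Its cohomology in degree $j$ is

$$X_j=t_j\,h^j(Rt_{j-1}V_{j-1}).$$

Let $V_j$ be the cone of $X_j[-j]\to V_{j-1}$. For $i\le j$ there is a triangle

$$X_j[-j]\to Rt_iV_{j-1}\to Rt_iV_j .$$

Its first map is bijective on $h^j$ when $i=j$, and injective on $h^j$ when $i=j-1$. It follows that $Rt_iV_j\in D^{>i}$ for all $i\le j$.

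So $V_e\in{}^cD^{\ge1}$. The fibre of $V\to V_e$ is an iterated extension of $\tau^{\le0}V$ and the $X_j[-j]$, so it lies in ${}^cD^{\le0}$. This proves the first assertion.

If $M\in D_{fg}^{\le0}(\Lambda)$, represent it by finite free modules in degrees $\le0$. The terms of $S(M)$ are sums of modules $C(\omega^a)$, and $C(\omega^a)$ occurs only in degrees $\ge a$. Since $t_jC(\omega^a)=0$ for $a<j$, we get $S(M)\in{}^cD^{\ge0}$.

Finally, $h^aS(N)$ is supported in $Z_a$ when $N$ is finitely generated. So (4.2) gives the assertion for $D^{\ge0}_{fg}(\Lambda)$. ∎

*End of the proof of Theorem A.* If $V|_U\cong RS(M)$ as in (3), Lemma 4.4 gives ${}^ch^i(V)|_U\cong S(H^{-i}M)$. So (3)⇒(4).

Assume (4). Then each ${}^ch^i(V)$ is globally admissible, and hence so is each bounded truncation ${}^c\tau^{[a,b]}V$. Fix $i$. Since $\Gamma$ has finite amplitude, $H^i(U,V)\cong H^i(U,{}^c\tau^{[a,b]}V)$ for $a\ll i\ll b$. This gives (2). ∎

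## 5. Ordinary cohomology

We use the convergent spectral sequence

$$H^j(U,h^i(V))\Longrightarrow H^{i+j}(U,V),\qquad0\le j\le d.\tag{5.1}$$

By Lemma 3.1, there is no loss in keeping $U$ small.

### Proof of Theorem B(a)

By (5.1), it suffices to treat a single representation $X$. If $n=d$, there is nothing to prove. So assume that $H^j(U,X)$ is finitely generated for $j\le e$.

Put $Y=\tau^{>e}\Gamma X$. Then $Y^*\in D^{\le-1}(A)$, and $\tau^{\le e}\Gamma X$ is coherent. Hence $H^i((\Gamma X)^*)$ is finitely generated for $i\ge0$.

The complex $M=TX$ lies in degrees $[0,e]$. So Proposition 4.3(1) gives $M\in D_{fg}(\Lambda)$. It follows that $(\Gamma X)^*=M\otimes^L_\Lambda A$ is coherent, and therefore $Y^*$ is coherent.

Let $Q$ be the cone of $X\to RS(M)$. It suffices to prove $Q=0$. The complex $Q$ is bounded, and it lies in ${}^cD^{\le0}$ by Lemma 4.4. Proposition 4.3(2) and the reflexivity of $\tau^{\le e}\Gamma X$ give a triangle

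$$Y\xrightarrow{\eta_Y}Y^{**}\to\Gamma Q .\tag{5.2}$$

As $Y^*$ is reflexive, $(\eta_Y)^*$ is invertible. Thus $(\Gamma Q)^*=0$.

Suppose that $Q\ne0$. Choose a prime $\mathfrak p$ minimal with $Q_{\mathfrak p}\ne0$, and let $a$ be the lowest degree with $h^a(Q_{\mathfrak p})\neq0$. Since $Q\in{}^cD^{\le0}$, we have $a\le\delta(\mathfrak p)$.

The lowest cohomology of $(\Gamma Q)_{\mathfrak p}$ is $h^a(Q_{\mathfrak p})^U$. It is nonzero and supported at the closed point of $\operatorname{Spec}A_{\mathfrak p}$. Hence

$$\mathrm{Ext}^a_{A_{\mathfrak p}}\big(\kappa(\mathfrak p),(\Gamma Q)_{\mathfrak p}\big)\ne0 .\tag{5.3}$$

Resolve $Y^*$ by finite free modules in degrees $\le-1$. Dualizing represents $Y^{**}$ by a bounded below complex of injectives in which $E(A/\mathfrak p)$ occurs only in degrees $>\delta(\mathfrak p)$. So $\mathrm{Ext}^a(\kappa(\mathfrak p),(Y^{**})_{\mathfrak p})=0$.

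By (5.2) and (5.3), $\mathrm{Ext}^{a+1}(\kappa(\mathfrak p),Y_{\mathfrak p})\ne0$. Since $Y\in D^{>e}(A)$, this forces $a\ge e$. Therefore $\delta(\mathfrak p)=e$, and $\mathfrak p$ is maximal.

Let $\mathcal K$ be the Koszul complex on generators of $\mathfrak p$. The complex $\mathcal K\otimes\Gamma Q$ is nonzero, since the lowest cohomology of $(\Gamma Q)_{\mathfrak p}$ has nonzero socle. Its cohomology modules are $\kappa(\mathfrak p)$-vector spaces, on which $(-)^*$ is linear duality shifted by $e$. So $(\mathcal K\otimes\Gamma Q)^*\ne0$. This contradicts $(\Gamma Q)^*=0$. ∎

### Proof of Theorem B(b)

If $d\le1$, then (5.1) degenerates. Each $H^j(U,h^i(V))$ is a subquotient of $H^{i+j}(U,V)$, and we are done.

Suppose that $e\le1$, and write $V|_U\cong RS(M)$ with $M\in D_{fg}(\Lambda)$. Then (4.2) gives exact sequences

$$0\to h^1S(H^{1-i}M)\to h^i(V)\to h^0S(H^{-i}M)\to0 .$$

So it suffices to show that $h^0S(N)$ and $h^1S(N)$ are globally admissible for each finitely generated $\Lambda$-module $N$.

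The set $Z_1$ consists of maximal ideals. For a finitely generated $A$-module $Y$, the module $t_1Y$ therefore has finite length, and $H^0((t_1Y)^*)=0$. Local duality gives $H^1((Y/t_1Y)^*)=0$. Hence

$$H^1(Y^*)\xrightarrow{\ \sim\ }H^1((t_1Y)^*).\tag{5.4}$$

Put $N_r=N/NI^r$ and $N'=\varprojlim t_1N_r$. This is a $\Lambda$-submodule of $N=\varprojlim N_r$, so it is finitely generated. Consider the maps of towers

$$N'/N'I^r\longrightarrow N'/(N'\cap NI^r)\longrightarrow t_1N_r .$$

The first is a pro-isomorphism by Artin–Rees. The tower $(t_1N_r)$ consists of modules of finite length, so it is Mittag-Leffler, and the middle tower is its tower of stable images. Thus the second map is also a pro-isomorphism.

It follows that $h^0S(N')=0$. By (5.4), it also follows that $h^1S(N)\cong h^1S(N')$. We obtain a triangle

$$h^0S(N)\to S(N)\to S(N'),\qquad S(N')\cong h^1S(N)[-1].$$

Both $S(N)$ and $S(N')$ are globally admissible by Proposition 4.3. Hence so are $h^0S(N)$ and $h^1S(N)$. ∎

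## 6. Sharpness: proof of Theorem B(c)

We first construct examples for a small group $U$ of dimension $d$. For a noetherian $A$-algebra $B$, put $C_r=C(B)[I^{r+1}]$. By Lemma 3.2, $C_r$ is free over $B$ on the functions $c_\alpha$ dual to the $b^\alpha$, for $|\alpha|\le r$. Moreover $IC_r\subseteq C_{r-1}$.

**Example 6.1.** Suppose that $d\ge1$ and $\dim A\ge1$. Choose a quotient domain $B$ of $A$ with a nonzero non-unit $t$. Put

$$X=\sum_rt^rC_r=\bigoplus_\alpha t^{|\alpha|}Bc_\alpha\subseteq C(B).$$

This representation is admissible, because $C(B)$ is.

We have $IX\subseteq tX$. So $U$ acts trivially on $X/tX\cong\bigoplus_\alpha B/tB$, and this quotient is not admissible. As $t$ is injective on $X$, the quotient is the cone of $t$. Hence $X$ is not globally admissible.

**Example 6.2.** Suppose that $d\ge2$ and $\dim A\ge2$. Choose a quotient domain $B$ of $A$ and a prime $\mathfrak q$ with $\dim B_{\mathfrak q}=2$. Choose $u,v\in B$ forming a system of parameters of $B_{\mathfrak q}$.

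Left multiplication by $ub_1+vb_2$ on $B[[U]]$ induces a $U$-equivariant map

$$\phi:C(B)\to C(B).$$

This two-term complex is globally admissible. We claim that $Q=\operatorname{coker}\phi$ is not admissible.

Suppose that $Q^U$ is finitely generated. The formation of $Q$ and of $Q^U$ commutes with flat base change. So we may replace $B$ by the completion of $B_{\mathfrak q}$. Let $\mathfrak m$ be its maximal ideal, $\kappa$ its residue field, and $E$ the injective hull of $\kappa$.

The map $C_{r+1}/C_r\to C_r/C_{r-1}$ induced by $\phi$ is the transpose of multiplication by $uX_1+vX_2$. After inverting either $u$ or $v$, this multiplication is split injective, so $\phi$ becomes surjective. Hence $Q$ is supported at $\mathfrak m$, and $Q^U$ has finite length.

Extend an embedding $Q^U\to E^s$ to a $B$-linear map $Q\to E^s$. The resulting map $Q\to C(E^s)$ is injective on invariants, hence injective. Since $\mathrm{Hom}_B(C(E),E)=B[[U]]$, the module

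$$M=\mathrm{Hom}_B(Q,E)=\ker\big(ub_1+vb_2:E[[U]]\to E[[U]]\big)$$

is a quotient of $B[[U]]^s$. It is therefore noetherian.

By Lemma 3.2, $\kappa[[U]]$ is a noetherian domain. By dévissage, its rank function extends to an additive function $\rho\ge0$ on the finitely generated $B[[U]]$-modules killed by a power of $\mathfrak m$.

Put $E_r=E[\mathfrak m^r]$. Then $\rho(E_r[[U]])$ is the length of $B/\mathfrak m^r$. Since $u,v\in\mathfrak m$, we have

$$M[\mathfrak m^r]=\ker\big(E_r[[U]]\to E_{r-1}[[U]]\big).$$

Hence

$$\rho(M[\mathfrak m^r])\ge\dim_\kappa\mathfrak m^{r-1}/\mathfrak m^r .$$

The right side is unbounded, because $\dim B=2$. So the ascending chain $M[\mathfrak m^r]$ does not stabilize. This contradiction proves the claim.

**Passage to $G$.** If $G$ is compact, let $P=U$ be a small open subgroup.

If $G=\mathrm{GL}_N(F)$, a choice of uniformizer gives a surjection from the Borel subgroup onto $(\mathcal O_F^\times)^N$. Let $U$ be a small open subgroup of this compact group, which has dimension at least $2$. Let $P$ be its preimage.

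In both cases $P\backslash G$ is compact. Let $\mathcal I$ be inflation from $U$ to $P$, followed by smooth induction to $G$. As an $A$-module, $\mathcal I(Y)\cong C^\infty(P\backslash G,Y)$, so $\mathcal I$ is exact. For a compact open subgroup $K\subseteq G$,

$$\mathcal I(Y)^K=\bigoplus_{g\in P\backslash G/K}Y^{P\cap gKg^{-1}} .$$

The sum is finite, and each $P\cap gKg^{-1}$ has open image in $U$. So $\mathcal I$ preserves and reflects admissibility.

In Example 6.1, $\mathcal I(X)$ is admissible. The cone of $t$ on it is $\mathcal I(X/tX)$, which is not admissible. So $\mathcal I(X)$ is not globally admissible.

In Example 6.2, $B$ is an $\mathbb F_p$-algebra, and $\mathcal I(C(B))=\mathcal I(C(\mathbb F_p))\otimes_{\mathbb F_p}B$. This representation is globally admissible by Theorem B(a) over $\mathbb F_p$. So $\mathcal I(\phi)$ is a globally admissible, hence reflexive, two-term complex. Its cokernel $\mathcal I(Q)$ is not admissible. ∎

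## References

- [AJS] L. Alonso, A. Jeremías, M. Saorín, *Compactly generated t-structures on the derived category of a Noetherian ring*, J. Algebra 324 (2010); arXiv:0706.0499.
- [Bh] H. Bhatia, *Admissibility of unbounded complexes of smooth representations*, arXiv:2611.16167.
- [DDMS] J. Dixon, M. du Sautoy, A. Mann, D. Segal, *Analytic pro-$p$ groups*, 2nd ed., Cambridge, 1999.
- [DFT] K. Divaani-Aazar, H. Faridian, M. Tousi, *A new outlook on cofiniteness*, arXiv:1701.07716.
- [Gr] B. Gray, *Spaces of the same $n$-type, for all $n$*, Topology 5 (1966).
- [Ha1] R. Hartshorne, *Residues and duality*, Lecture Notes in Math. 20, 1966.
- [Ha2] R. Hartshorne, *Affine duality and cofiniteness*, Invent. Math. 9 (1970).
- [HM] C. Heyer, L. Mann, *6-functor formalisms and smooth representations*, arXiv:2410.13038.
- [Ka] M. Kashiwara, *t-structures on the derived categories of holonomic $\mathcal D$-modules and coherent $\mathcal O$-modules*, Moscow Math. J. 4 (2004).
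- [Ko] J. Kohlhaase, *Smooth duality in natural characteristic*, Adv. Math. 317 (2017).
- [La] M. Lazard, *Groupes analytiques $p$-adiques*, Publ. Math. IHÉS 26 (1965).
- [LvO] H. Li, F. van Oystaeyen, *Zariskian filtrations*, Kluwer, 1996.
- [Me] L. Melkersson, *Cofiniteness with respect to ideals of dimension one*, J. Algebra 372 (2012).
- [Na] M. Nagata, *Local rings*, Interscience, 1962.
- [PSY] M. Porta, L. Shaul, A. Yekutieli, *Cohomologically cofinite complexes*, arXiv:1208.4064.
- [SS] P. Schneider, C. Sorensen, *Duals and admissibility in natural characteristic*, Represent. Theory 27 (2023). Preprint version: *Duals in natural characteristic*, arXiv:2202.01800.
- [Se] J.-P. Serre, *Sur la dimension cohomologique des groupes profinis*, Topology 3 (1965).
- [St] *The Stacks Project*.
- [YS] X. Yang, J. Shen, *Modules cofinite with respect to ideals of small dimensions*, arXiv:2109.04613.
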